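\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{{\sc Theorem}}

\newcommand{\qed}{\hspace*{\fill} Q.E.D.}
\newcommand{\head}[1]{\vspace{4mm}\noindent{\sc #1. \quad}}
\newcommand{\step}[2]{\vspace{2mm}\noindent{\sc Step #1.} {\it #2.}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\VV}{{\mathbb V}}

\title{On fibre space structures of a symplectic variety
       which need not be compact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

This note removes compactness from Matsushita's theorem on fibre spaces of
irreducible symplectic manifolds, and determines the local structure of every
K\"ahler fibre space of a symplectic manifold.

A {\it symplectic variety} is a connected normal complex space $X$ with a
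closed nondegenerate holomorphic two form $\omega$ on $X_\reg$ which extends
holomorphically to a resolution. A {\it fibre space} $f:X\to B$ is a proper
surjective morphism with connected fibres onto a normal complex space. It is
{\it K\"ahler} if there is a real $(1,1)$-form $A$ on $X$ with smooth local
potentials such that, locally over $B$, the sum of $A$ and the pull-back of some
K\"ahler form is K\"ahler. This holds if $X$ is K\"ahler or $f$ is projective.

\begin{thm}
Let $f:X\to B$ be a K\"ahler fibre space of a symplectic variety, with general
fibre $F$. Let $2m$ be the rank of $\omega|_F$ and put $c=\dim F-2m$. There are
decompositions
$$
 T_{X_\reg}=E_1\oplus E_2\oplus E_3,\qquad \omega=f^*\beta+\omega_2+\omega_3
$$
with the following properties.
\begin{enumerate}
\item The $E_i$ are $\omega$-orthogonal holomorphic subbundles, and $E_2,E_3$
have ranks $2c,2m$.
\item $\beta$ is a closed holomorphic two form on a resolution of $B$. The
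forms $\omega_2,\omega_3$ are closed and holomorphic on $X_\reg$, and their
kernels at every point are $E_1\oplus E_3$ and $E_1\oplus E_2$.
\item Along $F\cap X_\reg$ we have $T_F=L\oplus E_3$, where $L$ is a Lagrangian
subbundle of $E_2$.
\end{enumerate}
In particular, if $0<\dim B<\dim X$, then $f$ is a Lagrangian fibration under
either of the following assumptions:
\begin{enumerate}
\item[{\rm (a)}] $T_{X_\reg}$ has no nontrivial $\omega$-orthogonal holomorphic
decomposition;
\item[{\rm (b)}] $X_\reg$ has no closed holomorphic two form of constant rank
strictly between $0$ and $\dim X$.
\end{enumerate}
\end{thm}

\begin{thm}
Let $f:X\to B$ be a K\"ahler fibre space of a symplectic manifold. Every
$b\in B$ has a neighbourhood $U$ such that a finite \'etale cover of
$f^{-1}(U)$ is a product $X_1\times X_2\times X_3$ of symplectic manifolds,
whose Stein factorization over $U$ is the product of three fibre spaces
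$f_i:X_i\to B_i$ of the following kinds.
\begin{enumerate}
\item $f_1$ is bimeromorphic, that is, a symplectic resolution.
\item $f_2$ is equidimensional and its general fibre is a coisotropic complex
torus.
\item $B_3$ is a point and $X_3$ is a product of compact irreducible symplectic
manifolds.
\end{enumerate}
Any factor may be a point. If $f^{-1}(b)$ has finite fundamental group, then
$f_2$ is a Lagrangian fibration.
\end{thm}

\begin{thm}
Let $X$ be a compact symplectic manifold, not necessarily K\"ahler, with
$H^0(X,\Omega_X^2)=\CC\omega$. If $f:X\to B$ is a fibre space with $B$
projective and $\dim B<\dim X$, then a general fibre is coisotropic. It need
not be Lagrangian: there is an example with $\dim X=4$ and $B={\mathbb P}^1$.
\end{thm}

\head{Remark}
Matsushita proves in \cite{M1,M2} that the fibre spaces of a projective
irreducible symplectic manifold are Lagrangian. The theorem is now known for
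compact K\"ahler manifolds and for compact singular varieties; see
\cite{GL,Schwald,KL}. These results rest on the Fujiki relation on $H^2(X)$.
In all of them $\omega$ is unique up to a scalar, so (b) holds. The proof of
Theorem 1 integrates only along fibres and uses no quadratic form on $H^2(X)$.
It applies, for instance, to every symplectic manifold containing a Lagrangian
${\mathbb P}^n$. There $T_X$ restricts to
$T_{{\mathbb P}^n}\oplus\Omega^1_{{\mathbb P}^n}$, so (a) holds by the
Krull--Schmidt theorem.

\head{Remark}
The theorems on the base \cite{Hwang,OA1} and on the existence \cite{EM,OA2} of
Lagrangian fibrations concern compact $X$. The noncompact theory of
\cite{M3,Schnell,dCKS} assumes that $f$ is Lagrangian. Theorem 2 describes all
the other possibilities. It may be regarded as a relative form of the
Beauville--Bogomolov decomposition \cite{Beauville} for symplectic manifolds.

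\head{Remark}
Druel, Pereira, Pym and Touzet \cite{DPPT} split compact K\"ahler Poisson
manifolds along a compact leaf. The projector in Step 2 of the proof of
Theorem 1 is of the kind used there, following Frejlich and M\u{a}rcu\c{t}, and
they also control monodromy by a K\"ahler class. The use of torsion freeness on
special fibres is Matsushita's \cite{M3}. Selberg's lemma is combined with
Takayama's theorem in the spirit of \cite{GKP}. The example in Theorem 3 is
built on the degenerate twistor family \cite{Verbitsky} of a $K3$ surface.
Kurnosov and Verbitsky \cite{KV} prove a Fujiki relation for non-K\"ahler
manifolds under further Hodge-theoretic assumptions.

\head{Remark}
Coisotropic tori cannot be omitted from Theorem 2, as the product of a simple
abelian threefold and a disc shows. Nor can the K\"ahler assumption. The
cotangent bundle of the Hopf surface $(\CC^2\setminus0)/2^{\mathbb Z}$ is
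mapped by $(x,y)\mapsto x\otimes y$ onto the cone of matrices of rank at most
one. The general fibre is an elliptic curve, but the fibre over $0$ is the Hopf
surface, which is not covered by a product of curves. We do not prove an
analogue of Theorem 2 for singular $X$. The example in Theorem 3 has infinite
fundamental group, and we do not know a simply connected one.

\head{Proof of Theorem 1}
Put $\dim X=2n$, $d=\dim F=c+2m$ and $r=n-m-c$. We may assume $0<d<2n$.

\step{1}{The general fibre}
Let $Y\to X$ be the functorial resolution \cite{Wlo} and $p:Y\to B$ the induced
map. We write $\omega,A$ also for their pull-backs. Local vector fields on $X$
lift to $Y$, because their flows do. For a local holomorphic function $\varphi$
on $B$, define $\xi_\varphi$ by $\iota_{\xi_\varphi}\omega=df^*\varphi$. By
normality this is a vector field on $X$, hence on $Y$. The function
$\xi_\varphi(f^*\psi)$ is constant on fibres, so it comes from a function
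$\{\varphi,\psi\}$ on the base.

Choose a dense Zariski open set $B^0\subset B_\reg$ over which $p$ is smooth,
this bracket has constant rank, and every fibre $Y_t$ meets
$X^0:=X_\reg\cap f^{-1}(B^0)$. Let $T_f$ be the relative tangent bundle on
$X^0$. Its $\omega$-orthogonal $T_f^\perp$ is spanned by the $\xi_\varphi$.
Therefore $L:=T_f\cap T_f^\perp$ has rank $c$, and along $Y_t\cap X^0$ it is
framed by the space
$$
 {\mathfrak l}_t=\{\,\xi_\varphi|_{Y_t} : \{\varphi,\psi\}(t)=0
 \mbox{ for all }\psi\,\}
$$
of holomorphic vector fields on $Y_t$. The manifold $Y_t$ is compact K\"ahler.
On it $\omega^{m+1}=0$, and $A$ is semipositive and generically positive.
Moreover $\omega^n$ induces a nonzero holomorphic $d$-form $\Omega$ on $Y_t$.

Fix a resolution $\tilde B\to B$ which is an isomorphism over $B^0$. If $\eta$
is a closed smooth form on $Y$, its fibre integral $p_*\eta$ extends to a closed
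current on $\tilde B$ with no mass outside $B^0$. Indeed, pull $\eta$ back to a
smooth modification of $Y$ which maps to $\tilde B$, and push forward.

\step{2}{The bundle $E_1$}
The number $v_0=\int_{Y_t}(\omega\bar\omega)^mA^c$ is positive and independent
of $t$. Put
$$
 \beta=\frac{1}{(m+1)v_0}\,p_*(\omega^{m+1}\bar\omega^mA^c).
$$
This is a closed $(2,0)$-current on $\tilde B$, hence a holomorphic form. By
Hartogs' theorem $f^*\beta$ is holomorphic on $X_\reg$. Contract the integrand
with $\xi_\varphi$ and $\xi_\psi$, and restrict to $Y_t$. The forms
$\omega^{m+1}$, $\iota_{\xi_\varphi}\omega$ and $\iota_{\xi_\psi}\omega$ vanish
there, so the only remaining term is
$(m+1)\,\omega(\xi_\varphi,\xi_\psi)(\omega\bar\omega)^mA^c$. Thus $f^*\beta$
and $\omega$ agree on $T_f^\perp$.

Define an endomorphism $\Phi$ of $T_{X_\reg}$ by
$\omega(\Phi u,w)=f^*\beta(u,w)$. It is self-adjoint for $\omega$. On $X^0$ it
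kills $T_f$, takes values in $T_f^\perp$, and induces the identity of
$T_f^\perp/L$. Hence $\Phi^3=\Phi^2$ everywhere, and $\Phi^2$ is an orthogonal
projector of rank $2r$. Let $E_1$ be its image and $E'$ its kernel. Then
$T_f\subset E'$. Since $1-\Phi$ is zero on $E_1$ and invertible on $E'$, the
closed form $\omega':=\omega-f^*\beta$ has kernel $E_1$ at every point. If
$c=0$, we finish by taking $E_3=E'$ and $\omega_3=\omega'$. Assume $c>0$.

\step{3}{The bundle $E_3$ on $X^0$}
On $H^1(Y_t,\CC)$ consider the flat real alternating forms
$$
 q_0(\gamma,\gamma')=\int_{Y_t}\gamma\gamma'A^{d-1},\qquad
 q_1(\gamma,\gamma')=\int_{Y_t}\gamma\gamma'(\omega\bar\omega)^mA^{c-1}.
$$
Both vanish on $H^{1,0}\times H^{1,0}$. For a nonzero holomorphic one form
$\alpha$ we have $iq_0(\alpha,\bar\alpha)>0$. We also have
$iq_1(\alpha,\bar\alpha)\ge0$, with equality exactly when $\alpha$ kills $L$.
Let $\VV$ be the $q_0$-orthogonal complement of the kernel of $q_1$. It is a
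local system, $\VV_t=\VV_t^{1,0}\oplus\VV_t^{0,1}$, and $q_1$ is nondegenerate
on it. The flat endomorphism $q_1^{-1}q_0$ of $\VV$ has constant eigenvalues.
So there is a constant $K$, independent of $t$, with
\begin{equation}\label{compare}
 iq_0(\alpha,\bar\alpha)\le K\,iq_1(\alpha,\bar\alpha),
 \qquad \alpha\in\VV_t^{1,0}.
\end{equation}

Evaluation $\VV_t^{1,0}\to{\mathfrak l}_t^*$ is injective. To see that it is
surjective, suppose that $\xi\in{\mathfrak l}_t$ is killed by $\VV_t^{1,0}$,
and so by every holomorphic one form $\alpha$. The $(0,1)$-form $\iota_\xi A$
is $\bar\partial$-closed, and $\int\alpha\wedge\iota_\xi A\wedge A^{d-1}$ is a
multiple of $\int\alpha(\xi)A^d=0$. Hence $\iota_\xi A=\bar\partial u$ for a
function $u$. The holomorphic form $\iota_\xi\Omega$ is closed, so Stokes'
theorem gives
$$
 \int_{Y_t}A(\xi,\bar\xi)\,\Omega\wedge\bar\Omega
 =\int_{Y_t}\bar\xi(u)\,\Omega\wedge\bar\Omega=0 .
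$$
Thus $\xi=0$.

For $v\in T_tB^0$ we may now define $\alpha_v\in\VV_t^{1,0}$ by
$\alpha_v(\xi_\varphi)=-v(\varphi)$ for $\xi_\varphi\in{\mathfrak l}_t$. These
forms span $\VV_t^{1,0}$. If $\tilde v$ is a lift of $v$, then $\alpha_v$ and
$\iota_{\tilde v}\omega$ agree on $L$. Therefore
\begin{equation}\label{contract}
 \iota_{\tilde v}(\omega^{m+1})|_{Y_t}=(m+1)\,\alpha_v\wedge\omega^m .
\end{equation}
Let $V\subset B^0$ be a small ball and $\gamma$ a closed one form on
$p^{-1}(V)$. By (\ref{contract}), the closed one form
$p_*(\omega^{m+1}\gamma\,\bar\omega^mA^{c-1})$ takes the value
$(m+1)q_1(\alpha_v,\gamma)$ on $v$. It vanishes on $\bar v$. So
$v\mapsto\alpha_v$ is a closed $\VV$-valued $(1,0)$-form, and in particular it
is holomorphic. Let $E_3\subset T_f$ be the common kernel of the $\alpha_v$.
Then $T_f=L\oplus E_3$, and $\omega$ is nondegenerate on $E_3$. Let $\omega_3$
be the form with kernel $E_3^\perp$ which agrees with $\omega$ on $E_3$.

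\step{4}{The form $\omega_3$ is closed}
Take coordinates $t_j$ on $V$ and a holomorphic section of $p$ over $V$. Let
$z_j$ be the multivalued function obtained by integrating
$\alpha_{\partial/\partial t_j}$ along the fibres from this section. By Step 3,
a change of path adds to $\sum z_j\,dt_j$ a closed form on $V$. Hence
$\tau=\sum dt_j\wedge dz_j$ is a well defined closed holomorphic two form. The
form $\omega-\tau-\omega_3$ is killed by contraction with $E_3$ and with $L$.
By normality and properness it is the pull-back of a form on $V$. Thus
$d\omega_3$ is a pull-back too. Differentiating $\omega_3^{m+1}=0$ gives
$\omega_3^m\wedge d\omega_3=0$. Since $\omega_3^m$ is nonzero on
$E_3\subset T_f$, we obtain $d\omega_3=0$.

\step{5}{Extension across the singular fibres}
We show that the orthogonal projector onto $E_3$ extends to $X_\reg$. By
Hartogs' theorem it suffices to work near a general point of a divisor
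$D\subset X_\reg\setminus X^0$. There $T_f$ extends to a regular foliation and
the map to $\tilde B$ is holomorphic. Choose coordinates $(x,y)$ in which the
leaves are given by $x=$ constant. The map to $\tilde B$ is then a function
$\psi(x)$. Outside $D$, write the restriction of
$\alpha_{\psi_*\partial/\partial x_j}$ to the leaves as
$\sum_l a_{jl}(x,y)\,dy_l$.

By (\ref{contract}), the closed $(1,1)$-current
$\Theta=p_*((\omega\bar\omega)^{m+1}A^{c-1})$ satisfies
$$
 -i\,\Theta(v,\bar v)=(m+1)^2\,iq_1(\alpha_v,\bar\alpha_v)
$$
on $B^0$. So it is positive on $\tilde B$. Pulling back a local
plurisubharmonic potential shows that the coefficients of $\psi^*\Theta$ are
locally integrable across $D$. The form $A$ is positive on the leaves, also
along $D$. By (\ref{compare}), the integral of $|a_{jl}|^2$ in the variables
$y$ is therefore bounded by a constant times a coefficient of $\psi^*\Theta$.
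Thus the $a_{jl}$ are locally square integrable, and they extend
holomorphically.

Define $R:T_f\to T_X$ by $\omega(w,Re)=\sum a_{jl}\,dx_j(w)\,dy_l(e)$. Outside
$D$ this is the projection onto $L$ along $E_3$. Hence $T_f=L\oplus E_3$
extends across $D$ as a sum of subbundles, with $L$ orthogonal to $T_f$. The
orthogonal of $T_f$ in the symplectic bundle $E'$ has rank $c$, so it equals
$L$. Consequently $\omega$ stays nondegenerate on $E_3$, and the projector
extends.

An idempotent has constant rank. So $E_3\subset E'$ and $\omega_3$ extend to
$X_\reg$. Put $E_2=E'\cap E_3^\perp$ and $\omega_2=\omega'-\omega_3$. As
$f^*\beta$ kills $E_3$, assertions 1--3 follow. Under (a) or (b), each of $c$
and $m$ is $0$ or $n$. Since $0<c+2m<2n$, we get $m=0$ and $c=n$.
\qed

\head{Proof of Theorem 2}
We use the following known results.
\begin{itemize}
\item For a fibre space $f$ of a K\"ahler manifold $X$, the sheaves
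$R^qf_*K_X$ are torsion free \cite{Takegoshi}.
\item A resolution of a complex space with log terminal singularities induces
an isomorphism of fundamental groups \cite{Takayama}.
\item The group of automorphisms of a compact K\"ahler manifold which fix a
K\"ahler class has finitely many components \cite{Fujiki,Lieberman}.
\item Holomorphic forms on the regular part of a complex space with rational
singularities extend to any resolution \cite{KS}.
\item A finitely generated subgroup of $GL_k(\CC)$ has a torsion free subgroup
of finite index (Selberg's lemma).
\end{itemize}
We shrink $B$ around $b$ whenever necessary, and assume that $A$ is K\"ahler
and $d>0$. Write $X_b=f^{-1}(b)$; it is a retract of a neighbourhood. By a
{\it cover} we mean the \'etale cover of a neighbourhood of $X_b$ given by a
subgroup of finite index in $\pi_1(X_b)$, together with its Stein
factorization. The decompositions of Theorem 1 pull back to covers. We keep the
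notation $E'=E_2\oplus E_3$ and $\omega'=\omega_2+\omega_3$. The bundle
$E_1=\ker\omega'$ is a foliation, but $E'$ is not known to be integrable.
Steps 1--7 split off $X_1$, and Steps 8 and 9 treat the other factors.

\step{1}{Consequences of torsion freeness}
Let $\eta$ be a closed holomorphic two form which vanishes on general fibres.
Then $\bar\eta$ gives a torsion section of $R^2f_*\OO_X=R^2f_*K_X$, so it is
$\bar\partial$-exact near each fibre. By Hodge theory, $\eta$ vanishes on a
K\"ahler resolution of every compact subvariety of a fibre. Hence it vanishes
on every complex submanifold of a fibre.

Let $P\times Q$ be a chart in which $E_1$ is tangent to $P$, and $\pr$ the
projection to $Q$. The form $\omega_2$ comes from a form of rank $2c$ on $Q$,
whose isotropic subspaces have dimension at most $d$. Taking $\eta=\omega_2$,
we find:
\begin{quote}
$(*)$ the projection to $Q$ of the part of any fibre of $f$ in the chart is a
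countable union of submanifolds of dimension at most $d$.
\end{quote}

Next let $\mu:\tilde B\to B$ be a resolution, and $\tilde X$ a smooth
modification of $X$ which maps to $\tilde B$. Pull-back from $\tilde B$ to
$\tilde X$ is injective in Dolbeault and de Rham cohomology, because fibre
integration against $A^d$ gives a left inverse up to a constant. So
$R^q\mu_*\OO_{\tilde B}$ embeds in $R^qf_*\OO_X$, and it vanishes for $q>0$.
Thus $B$ has rational singularities.

\step{2}{An equidimensional factorization}
By geometric flattening \cite[Chapter IV]{BM}, the general fibres define a
meromorphic map from $B$ to the space of compact $d$-cycles of $X$. Let $S$ be
the normalization of its graph. We obtain a proper bimeromorphic map
$h:S\to B$ and an analytic family of connected cycles $F_s\subset X_{h(s)}$,
such that $s\mapsto F_s$ is finite to one. We claim that only finitely many
$F_s$ contain a given point $x$. Since $b$ plays no special role here, let
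$x\in X_b$.

Call an analytic set {\it horizontal} if its regular part is tangent to $E'$.
Its subvarieties are then horizontal, as one sees on a resolution. Every $F_s$
is horizontal. Indeed, if a local holomorphic one form $\theta$ kills $E'$ and
$\chi$ is a cut-off function, then $\int_{F_s}\chi\,\theta\bar\theta A^{d-1}$
is continuous in $s$ and is zero for general $s$.

A horizontal germ projects finitely to $Q$. A germ of a parametrized curve in
$Q$ has only one horizontal lift through a given point. By curve selection, two
horizontal germs $Z,W$ at the same point therefore satisfy
\begin{equation}\label{lift}
 W\cap\pr^{-1}(\pr\, Z)\subset Z .
\end{equation}
Fix a countable basis of charts. By $(*)$, the projections of $X_b$ contain
only countably many irreducible $d$-dimensional analytic subsets $Z_Q$ of the
sets $Q$. Consider the irreducible horizontal $d$-dimensional subvarieties $Z$
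of $X_b$. By (\ref{lift}), a branch of $Z$ at a given point is determined by
its projection. So only countably many $Z$ pass through that point. If $Z$
meets a given horizontal set $W$, then by (\ref{lift}) it contains a nonempty
open subset of one of the sets $W\cap\pr^{-1}(Z_Q)$. It thus contains a point
of a fixed countable set. So only countably many $Z$ meet $W$.

As the $F_s$ are connected, induction along chains of components shows that
the compact analytic set $\{s:x\in F_s\}$ is countable, hence finite. The graph
of the family is now finite and bimeromorphic over $X$, so it is isomorphic to
$X$. We obtain $f=h\circ g$, where $g:X\to S$ is a fibre space whose fibres are
the supports of the $F_s$. Step 1 applies to $g$, so $S$ has rational
singularities too. Hence $R^qh_*\OO_S=0$ for $q>0$.

\step{3}{The local structure of $g$}
Fix $s\in S$. In a chart at a smooth point of the support of $F_s$, take a
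transversal $\Sigma=P\times D$, where $D\subset Q$ is a ball of dimension $c$.
As a germ, $\Sigma$ is finite over the germ $V$ of $S$ at $s$. Let
$\tilde V\to\Sigma\to V$ be the normal Galois closure, with group $G$.

For $\varphi\in\OO_V$ let $\xi'_\varphi$ be the $E_1$-component of the
Hamiltonian field of $g^*\varphi$. Since $T_f^\perp=E_1\oplus L$, it induces
the derivation $\{\varphi,\cdot\}$ of $\OO_V$. It is tangent to $\Sigma$, and
on each leaf $P\times\{w\}$ it is the Hamiltonian field of $\varphi$. The
derivation preserves $\OO_\Sigma$ and all its conjugates, so it lifts to
$\tilde V$. Hence $\xi'_\varphi$ is tangent to the branch divisor of
$\tilde V\to\Sigma$. If this divisor met a leaf transversally, every $\varphi$
would be constant on the characteristic curves of the intersection. This
contradicts the finiteness of $\Sigma\to V$. So the branch divisor is a union
of leaves, and $\tilde V=P\times\tilde C$ with $\tilde C$ normal and finite
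over $D$.

The group $G$ preserves the Poisson bracket. It therefore acts on $\tilde C$,
and acts symplectically on $P\times\{0\}$. Let $\ell:G\to Sp(T_0P)$ be the
tangent representation. Replace the coordinate $z$ on $P$ by
$|G|^{-1}\sum_\gamma\ell(\gamma)^{-1}z\circ\gamma$. The action becomes diagonal,
and linear on $P$. Dividing by $\ker\ell$, we get
$$
 V=(P\times C)/H,\qquad H\subset Sp(T_0P),
$$
where $P$ is a ball and $C$ is normal. The action of $H$ is free in codimension
one, and $g$ is equidimensional. By purity of the branch locus, the
normalization $\hat X$ of $X\times_V(P\times C)$ is an \'etale $H$-cover of
$g^{-1}(V)$.

The matrix $(\{z_j,z_l\})$ is invertible, so $\hat X\to P$ is \'etale along the
leaves of $E_1$. These leaves map to points of $C$, and $\hat X\to P\times C$
is proper. Thus $E_1$ is a complete flat connection over $P$, and
\begin{equation}\label{model}
 \hat X=P\times N\longrightarrow P\times C
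\end{equation}
is the product of the identity and a fibre space $N\to C$ with
$d$-dimensional fibres. Let $F_0$ be its fibre over $0$. The forms
$\omega_2,\omega_3$ descend to $N$. Their sum is symplectic, and the general
fibres of $N\to C$ are coisotropic.

The sets $\{z\}\times F_0$ are horizontal. So $\pi_1(F_s)\to H$ is the holonomy
obtained by transporting the local leaves of $E_1$ horizontally along loops in
$F_s$. Hence the cover $\hat X$ and its germ of leaf space $(N,F_0)$ do not
depend on the choices, up to isomorphism. Finally, by $(*)$, the inverse image
in $P\times C$ of any fibre of $h$ is locally contained in a leaf
$P\times\{w\}$. Otherwise a fibre of $f$ would project onto a set of dimension
greater than $d$ in $N$.

\step{4}{The fibre $S_b=h^{-1}(b)$ is simply connected}
For $s\in S_b$, the inverse image of $S_b$ in $P\times C$ lies in
$P\times\{0\}$. The set $P\times F_0$ is the union of the local leaves through
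$\{z\}\times F_0$, for any $z$. So the images of the sets $P\times\{0\}$ glue
to a connected closed analytic subset $M$ of $S$ containing $S_b$, after
shrinking $B$. It is locally $P/H$, and $\omega|_{E_1}$ induces a symplectic
form on it. Thus $M$ has canonical singularities and trivial canonical bundle.

The fibres of $h$ are connected. By the end of Step 3, those which meet $M$ lie
in $M$. Let $Z$ be a general fibre of $h|_M$, of dimension $e$. Its dualizing
sheaf is trivial, so $H^e(Z,\OO_Z)\ne0$. Since $Z$ is a whole fibre of $h$, this
group is a quotient of a stalk of $R^eh_*\OO_S$. Hence $e=0$. The Stein
factorization $f_1:M\to B_1$ of $h|_M$ is therefore bimeromorphic, and $B_1$
has canonical singularities. By Takayama's theorem, the inverse images in $M$
of small contractible neighbourhoods of the point $f_1(S_b)$ are simply
connected. They retract onto $S_b$, so $\pi_1(S_b)=1$. The same holds on every
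cover.

\step{5}{The monodromy of the leaf space is finite}
The model (\ref{model}) at $s\in S_b$ restricts to the model at nearby points
of $S_b$. So the germs $(N,F_0)$ are all isomorphic; fix one. Consider the
germs of maps from $X$ to $N$ at points of $X_b$ which are composed of a local
section of $\hat X\to X$, the projection to the leaf space, and an isomorphism
with the fixed germ. They form a locally constant torsor under $\Aut(N,F_0)$.
Let
$$
 \rho:\pi_1(X_b)\longrightarrow\Aut(N,F_0)
$$
be its monodromy. The image $\Gamma$ is finitely generated. It preserves
$\omega'$, and also the class of $A$ on $\{z\}\times N$, which does not depend
on $z$. The image of $\pi_1(F_s)$ is a copy of the finite group $H$.

We claim that a quotient of $\Gamma$ is finite if it has a torsion free
subgroup of finite index. Pass to the cover defined by that subgroup. The
homomorphism from $\pi_1(X_b)$ onto the subgroup is then trivial on the fibres
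of $X_b\to S_b$. It factors through $\pi_1(S_b)=1$, which proves the claim.

The group $\Gamma$ acts on the germ $(C,0)$. Automorphisms of this germ which
are the identity on the tangent space form a torsion free group. By Selberg's
lemma and the claim, the kernel $\Gamma_0$ of the action has finite index in
$\Gamma$. Being finitely generated, $\Gamma_0$ acts on the inverse image in $N$
of a neighbourhood of $0$. It acts faithfully on a very general fibre $F$ and
fixes a K\"ahler class there. Since $K_F$ is trivial, $\Aut^0(F)$ is a torus.
So $\Gamma$ has a finitely generated abelian subgroup of finite index. By the
claim, $\Gamma$ is finite.

Pass to the cover defined by $\ker\rho$. The groups $H$ become trivial, and the
local projections glue to a submersion $X\to N$. It induces a smooth morphism
$S\to C$, and $X=S\times_CN$ near $X_b$. The fibre of $S\to C$ over $0$ is the
symplectic manifold $X_1:=M$.

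\step{6}{The family $S\to C$ is trivial near $S_b$}
Choose a ball $D\subset N$ of dimension $c$, centred at a point of $F_0$, whose
germ is finite over $(C,0)$. Then $S\times_CD$ is the inverse image of $D$ in
$X$. Parallel transport by $E'$ along the radii of $D$ identifies it with
$X_1\times D$ near $S_b$. We descend this triviality to $C$, which may be
singular.

Let $I_j$ be the kernel of $\OO_{C,0}\to\OO_{D,0}/{\mathfrak m}_D^j$. These
ideals define the adic topology of $\OO_{C,0}$. The obstruction to extending a
trivialization of $S$ from $\OO_{C,0}/I_j$ to $\OO_{C,0}/I_{j+1}$ lies in
$$
 H^1(X_1,T_{X_1})\otimes I_j/I_{j+1}\ \subset\
 H^1(X_1,T_{X_1})\otimes{\mathfrak m}_D^j/{\mathfrak m}_D^{j+1}.
$$
Over $D$ the family is trivial. Its infinitesimal automorphisms are
exponentials of vector fields, so they extend to the next order. Hence every
infinitesimal trivialization over $D$ extends, and the obstruction is zero.
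Thus $S\to C$ is formally trivial.

By the theorem on formal functions, the germs $B$ and $B_1\times C$ are
formally isomorphic over $C$. Artin's approximation theorem \cite{Artin} gives
an analytic isomorphism over $C$ which agrees with the formal one to first
order. After composing with an automorphism of $B_1$, we may assume that the
induced map $X_1\to B_1\times\{0\}$ is $f_1$.

The map $X_1\times D=S\times_CD\to B_1\times D$ is now $f_1\times{\rm id}$
followed by an automorphism $\gamma$ over $D$ which is the identity over $0$.
For coordinates $w_j$ on $D$, the fields
$\gamma_*\partial_{w_j}-\partial_{w_j}$ are tangent to $B_1$. The symplectic
form of $X_1$ turns them into one forms on the regular part of $B_1\times D$.
These forms extend to $X_1\times D$ by \cite{KS}, so the fields lift.
Integrating the lifts of the commuting fields $\gamma_*\partial_{w_j}$, we lift
$\gamma$ to $X_1\times D$ near $S_b$. So the bimeromorphic map between $S$ and
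$X_1\times C$ becomes an isomorphism after the finite base change to $D$. Its
graph is therefore finite over both of these normal spaces, and it is an
isomorphism. We conclude that $f$ is the product of $X_1\to B_1$ and $N\to C$.

\step{7}{The symplectic form}
Fix $y\in F_0$. Let $\omega_1$ be the restriction of $\omega$ to
$X_1\times\{y\}$, pulled back to $X_1\times N$. The closed form
$\delta=f^*\beta-\omega_1$ comes from a resolution $\tilde B$. By Step 1 it
vanishes on all strata of $X_b$, so its class is zero near $X_b$. By Step 1
again, its class on $\tilde B$ is zero and $H^1(\tilde B,\OO)=0$, after
shrinking $B$. Hence $\delta=d\lambda$ for a holomorphic one form $\lambda$
coming from $\tilde B$. The restriction of $\lambda$ to $X_1\times\{y\}$ is
closed. Subtracting its pull-back, we may assume that it is zero.

Put $\sigma_t=\omega_1+\omega'+t\delta$, so that $\sigma_1=\omega$. Since
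$\omega_1+t\delta$ kills $T_f$, counting factors along the fibres gives
$$
 \sigma_t^n=\binom nr(\omega_1+t\delta)^r\wedge(\omega')^{n-r}.
$$
The holomorphic function $\sigma_t^n/\sigma_0^n$ equals $1$ on
$X_1\times\{y\}$, hence on $X_b$. So we can define $\zeta_t$ near $X_b$ by
$\iota_{\zeta_t}\sigma_t=-\lambda$ for $0\le t\le1$. As $\lambda$ kills $T_f$,
this field lies generically in $E_1\oplus L$, and its component along $X_1$
vanishes on $X_1\times\{y\}$. Thus $\zeta_t(f^*\varphi)$ vanishes on
$X_1\times\{y\}$, hence on $X_b$, for every $\varphi$. The flow of $\zeta_t$
therefore preserves $X_b$ and exists near it up to time one. It descends to
$B$, and by Moser's argument it identifies $\omega$ with $\omega_1+\omega'$.

\step{8}{The compact factor}
It remains to treat $N\to C$. On $N$ we have the two foliations
$E_2=\ker\omega_3$ and $E_3=\ker\omega_2$, and local symplectic product charts
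$Q_2\times Q_3$. Let $C^0\subset C_\reg$ be the set over which $N\to C$ is
smooth, and $N^0$ its inverse image. The leaves of $E_3$ lie in fibres, so
$N^0$ meets a chart in $Q_2^0\times Q_3$, where $Q_2^0$ is a dense Zariski open
subset of $Q_2$. This gives an extension principle:
\begin{quote}
$(**)$ a locally constant sheaf on $N^0$ of germs of holomorphic maps or forms
which are pulled back from $Q_3$ extends to such a sheaf on $N$.
\end{quote}
Indeed, continue a germ along one simply connected slice $\{a\}\times Q_3$, and
pull the result back to the whole chart.

By \cite{Beauville}, a smooth fibre $F$ has a finite \'etale cover
$T\times X_3$, where $T$ is a torus and $X_3$ is simply connected. Extend this
cover over a small ball in $C^0$. Its relative Albanese map $a$ is a proper
submersion with simply connected fibres. These are the maximal connected
compact subvarieties of the universal covers of the fibres of $N^0\to C^0$. So
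their tangent spaces define a subbundle $E_4$ on all of $N^0$.

We have $T_F=L\oplus E_3$ with $L$ trivial. Hence $E_3|_F$ is the common kernel
of some holomorphic one forms, and $E_4\subset E_3$. By the K\"unneth formula,
$\omega'$ on $T\times X_3$ is a sum of forms on the factors. Its kernel is $L$,
so it is nondegenerate on $E_4$. In particular $X_3$ is a product of
irreducible symplectic manifolds \cite{Beauville}.

The bundle $E_4^\perp$ is spanned by the Hamiltonian fields of functions pulled
back by $a$. Such functions are closed under the Poisson bracket, so
$E_4^\perp$ is a flat holomorphic connection for $a$. The resulting local
projections to $X_3$ form a locally constant torsor under $\Aut(X_3)$ on $N^0$.
They are constant along $E_2$, so by $(**)$ the torsor and $E_4$ extend to $N$.
The monodromy, computed on $N^0$, preserves the class of $A$ on $X_3$. It is
finite, because $X_3$ has no vector fields. On a cover we thus get a submersion
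$N\to X_3$ with flat connection $E_4$. This connection is complete, since its
leaves lie in compact fibres of $N\to C$. As $X_3$ is simply connected,
$N=X_2\times X_3$. The factors are orthogonal, so the product is symplectic.
The Stein factorization over $C$ is given by an equidimensional fibre space
$f_2:X_2\to B_2$. Its general fibre is coisotropic and is covered by a torus.

\step{9}{The torus fibration}
Replace $N$ by $X_2$ and $E_3$ by $E_3\cap E_4^\perp$. Over a small ball $V$ of
regular values, take a finite \'etale cover whose fibres are tori. On each of
them $E_3$ is trivial, being a direct summand of the tangent bundle. So the
holomorphic one forms which kill $E_2$ are the sections of a vector bundle $W$
on $V$, of the same rank as $E_3$. For such a form $w$, the form $dw$ vanishes
on $\wedge^2E_2$ and on the fibres. Thus it is a section of
$\Omega^1_V\otimes W$, and $d$ is a flat connection on $W$. The flat sections
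give a local system of closed one forms which frame $E_3^*$. By $(**)$ it
extends to $X_2$.

By Selberg's lemma, its monodromy is torsion free on a cover. On a general
fibre the monodromy is finite, so it is now trivial. That fibre has trivial
tangent bundle $L\oplus E_3$, and is a torus. If $\pi_1(X_b)$ is finite, pass
to the universal cover. The forms in the local system become global and exact,
so they vanish on the compact fibres. Hence $E_3=0$ and $f_2$ is Lagrangian.
\qed

\head{Proof of Theorem 3}
Let $\dim X=2n$, and let $\tilde B$ be a projective resolution of $B$. A nonzero
holomorphic two form on $\tilde B$ would give a nonzero degenerate one on $X$.
Hence $H^2(\tilde B,\OO)=0$. Since $H^2(X,\OO_X)$ is unchanged by smooth
modifications, the map $H^2(B,\OO_B)\to H^2(X,\OO_X)$ is zero.

Let $g_{jk}$ be transition functions of a very ample line bundle on $B$, and
$\eta$ the pull-back of its Fubini--Study form. Contract
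$[\eta]^2\in H^2(X,\Omega^2_X)$ with $\omega^{-1}$. Up to a nonzero constant,
the result is represented by the cocycle
$\omega^{-1}(f^*d\log g_{jk},f^*d\log g_{kl})$. These functions descend to $B$,
so the class is zero. Multiplying by $\omega^n\bar\omega^{n-1}$, we obtain
$$
 \int_X\eta^2(\omega\bar\omega)^{n-1}=0 .
$$
At a general point, choose coordinates on $B$ with
$\eta=i\sum dt_j\wedge d\bar t_j$ at that point. The integrand there is a
positive multiple of $\sum|\{t_j,t_l\}|^2$. So all brackets vanish, and a
general fibre is coisotropic.

For the example, let $\pi:Z\to{\mathbb P}^1$ be an elliptic $K3$ surface with a
section and with irreducible nodal singular fibres. Let $\sigma$ be its
symplectic form and ${\mathcal J}$ its sheaf of local sections, acting by
translations. Hamiltonian flows give the exact sequence
$$
 0\longrightarrow R^1\pi_*{\mathbb Z}\longrightarrow\Omega^1_{{\mathbb P}^1}
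 \stackrel{\exp}{\longrightarrow}{\mathcal J}\longrightarrow0 .
$$
Use the standard cover $U_0,U_\infty$ of ${\mathbb P}^1$ and the cocycle $dt/t$
to identify $H^1(\Omega^1_{{\mathbb P}^1})\cong H^2(Z,\OO_Z)$ with $\CC$. The
image of $H^1(R^1\pi_*{\mathbb Z})$ spans this space over ${\mathbb R}$, so it
contains a lattice $\Lambda$. Choose $s_j^\lambda\in{\mathcal J}(U_j)$,
additive in $\lambda\in\Lambda$, with
$s_0^\lambda-s_\infty^\lambda=\exp(\lambda\,dt/t)$.

Put $E=\CC^*/2^{\mathbb Z}$. Let $X_j$ be the quotient of
$\pi^{-1}(U_j)\times\CC\times E$ by the action
$(x,u,z)\mapsto(x+s_j^\lambda,u+\lambda,z)$ of $\Lambda$. It carries the
symplectic form $\omega=\sigma+du\wedge dz/z$. Glue $X_\infty$ to $X_0$ over
$\CC^*$ by
$$
 (x,u,z)\longmapsto(x+\exp(u\,dt/t),\ u,\ t^{\pm1}z).
$$
The translation changes $\sigma$ by $du\wedge dt/t$ up to sign, and we choose
the exponent so that $\omega$ is preserved. We get a compact symplectic
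fourfold $X$ with a fibre space $X\to{\mathbb P}^1$.

The curve $E$ acts freely on $X$, and $X/E$ is a smooth family of $K3$ surfaces
over $\CC/\Lambda$. Let $\theta$ be a holomorphic two form on $X$. It is
$E$-invariant, since $E$ is compact. Its contraction with $z\partial_z$ is a
holomorphic one form on $X/E$, hence a multiple of $du$. After subtracting a
multiple of $\omega$, the form $\theta$ therefore descends to $X/E$. The volume
form $\sigma\wedge du$ turns it into a vector field there. A $K3$ surface has
no vector fields, so if $\theta\ne0$ this field lifts a nonzero multiple of
$\partial_u$. But the Kodaira--Spencer class at $u=0$ corresponds under
$\sigma$ to $\pi^*[dt/t]\in H^1(Z,\Omega_Z^1)$, which is a nonzero multiple of
the class of a fibre. Hence $\theta=0$, and $H^0(X,\Omega_X^2)=\CC\omega$.
\qed

\begin{thebibliography}{99}
\bibitem{Artin} M. Artin, On the solutions of analytic equations,
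 Invent. Math. 5 (1968).
\bibitem{BM} D. Barlet and J. Magn\'usson, Complex Analytic Cycles I,
 Springer, 2019.
\bibitem{Beauville} A. Beauville, Vari\'et\'es k\"ahl\'eriennes dont la
 premi\`ere classe de Chern est nulle, J. Differential Geom. 18 (1983).
\bibitem{dCKS} M. A. de Cataldo, Y.-J. Kim and C. Schnell, Meromorphic group
 actions and the support theorem for Lagrangian fibrations, arXiv:2607.12312.
\bibitem{DPPT} S. Druel, J. V. Pereira, B. Pym and F. Touzet, A global
 Weinstein splitting theorem for holomorphic Poisson manifolds,
 Geom. Topol. 26 (2022).
\bibitem{EM} P. Engel and M. Mauri, Hyperk\"ahler SYZ conjecture,
 arXiv:2610.12277.
\bibitem{Fujiki} A. Fujiki, On automorphism groups of compact K\"ahler
 manifolds, Invent. Math. 44 (1978).
\bibitem{GKP} D. Greb, S. Kebekus and T. Peternell, \'Etale fundamental groups
 of Kawamata log terminal spaces, flat sheaves, and quotients of abelian
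 varieties, Duke Math. J. 165 (2016).
\bibitem{GL} D. Greb and C. Lehn, Base manifolds for Lagrangian fibrations on
 hyperk\"ahler manifolds, Int. Math. Res. Not. (2014).
\bibitem{Hwang} J.-M. Hwang, Base manifolds for fibrations of projective
 irreducible symplectic manifolds, Invent. Math. 174 (2008).
\bibitem{KL} L. Kamenova and C. Lehn, Non-hyperbolicity of holomorphic
 symplectic varieties, arXiv:2212.11411.
\bibitem{KS} S. Kebekus and C. Schnell, Extending holomorphic forms from the
 regular locus of a complex space to a resolution of singularities,
 J. Amer. Math. Soc. 34 (2021).
\bibitem{KV} N. Kurnosov and M. Verbitsky, Deformations and BBF form on
 non-K\"ahler holomorphically symplectic manifolds, arXiv:1908.05258.
\bibitem{Lieberman} D. Lieberman, Compactness of the Chow scheme: applications
 to automorphisms and deformations of K\"ahler manifolds,
 Lecture Notes in Math. 670, Springer, 1978.
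\bibitem{M1} D. Matsushita, On fibre space structures of a projective
 irreducible symplectic manifold, Topology 38 (1999).
\bibitem{M2} D. Matsushita, Addendum to: On fibre space structures of a
 projective irreducible symplectic manifold, Topology 40 (2001).
\bibitem{M3} D. Matsushita, Equidimensionality of Lagrangian fibrations on
 holomorphic symplectic manifolds, Math. Res. Lett. 7 (2000).
\bibitem{OA1} OpenAI, Projective-space bases of Lagrangian fibrations,
 preprint, 2026.
\bibitem{OA2} OpenAI, The strong hyperk\"ahler SYZ conjecture, preprint, 2026.
\bibitem{Schnell} C. Schnell, Hodge theory and Lagrangian fibrations on
 holomorphic symplectic manifolds, arXiv:2303.05364.
\bibitem{Schwald} M. Schwald, Fujiki relations and fibrations of irreducible
 symplectic varieties, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).
\bibitem{Takayama} S. Takayama, Local simple connectedness of resolutions of
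 log-terminal singularities, Internat. J. Math. 14 (2003).
\bibitem{Takegoshi} K. Takegoshi, Higher direct images of canonical sheaves
 tensorized with semi-positive vector bundles by proper K\"ahler morphisms,
 Math. Ann. 303 (1995).
\bibitem{Verbitsky} M. Verbitsky, Degenerate twistor spaces for hyperk\"ahler
 manifolds, J. Geom. Phys. 91 (2015).
\bibitem{Wlo} J. W{\l}odarczyk, Resolution of singularities of analytic spaces,
 Proceedings of G\"okova Geometry-Topology Conference 2008.
\end{thebibliography}
\end{document}
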